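\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{A sieve-free proof of Pintz's log-free density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf 1.} A density theorem bounds the number of zeros that a family of $L$-functions can have to the right of a line $\re s=\alpha$. For problems such as that of the least prime in a progression, the bound must stay of order $1$ when $1-\alpha$ is as small as the reciprocal of the logarithm of the conductor. No logarithmic factor can then be afforded. Such log-free theorems go back to Linnik \cite{Lin}, and their proofs have been notably harder than those of ordinary density theorems.

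Two methods are in general use. One combines Tur\'an's power sums with a sieve bound for primes, as in the work of Fogels \cite{Fog} and Gallagher \cite{Gal}. The other, which gives much better exponents, builds a sieve into the zero-detecting series. It originates with Selberg and was developed by Motohashi \cite{Mot}, Jutila \cite{Jut}, Graham \cite{Gra2}, Heath-Brown \cite{Hea2} and Pintz \cite{Pin}.

We show that the main theorem of \cite{Pin} needs neither device. It is enough to apply the ordinary Hal\'asz--Montgomery argument to the quotient $L(s,\chi)/L(s+\eta,\chi)$ instead of $L(s,\chi)$.

\setcounter{section}{2}\setcounter{equation}{0}
\medskip
{\bf 2.} We write $s=\sigma+it$ and denote zeros by $\varrho=\beta+i\gamma$. Let $N(\alpha,T,\chi)$ count, with multiplicity, the zeros of $L(s,\chi)$ with
\begin{equation}\label{rect}
\alpha\le\beta\le1,\qquad |\gamma|\le T.
\end{equation}
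Let $M,K\ge1$. Throughout, $\mathcal H$ is a family of primitive characters of moduli at most $M$, and the conductor of $\chi\overline{\chi'}$ is at most $K$ whenever $\chi,\chi'\in\mathcal H$. The character modulo $1$ may belong to $\mathcal H$. Put
\begin{equation}\label{JP}
J=\sum_{\chi\in\mathcal H}N(\alpha,T,\chi),\qquad
P=M^{\frac1{2\alpha-1}}K^{\frac1{(2\alpha-1)(4\alpha-3)}}T^{\frac2{4\alpha-3}}.
\end{equation}
The following is Theorem 1 of \cite{Pin}, where it is stated for distinct zeros and $\alpha>4/5$.

\begin{theorem}[Pintz]\label{th1}
For $4/5\le\alpha\le1$, $T\ge3$ and $\ve>0$ we have
\[
J\ll_\ve P^{(3/4+\ve)(1-\alpha)}.
\]
\end{theorem}

The constant $3/4$ comes from an estimate on the critical line, namely
\begin{equation}\label{hyp}
L(\tfrac12+it,\chi)\ll_\ve\bigl(q(|t|+2)\bigr)^{\kappa+\ve}
\end{equation}
for all primitive $\chi$ modulo $q\ge1$, all real $t$ and all $\ve>0$. Heath-Brown \cite{Hea1} proved \eqref{hyp} with $\kappa=3/16$, and we quote this bound just as Pintz does. The value of $\kappa$ plays no part in the argument, so we prove Theorem~\ref{th1} in the following form.

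\begin{theorem}\label{th2}
Suppose that \eqref{hyp} holds with some $\kappa\in(0,1/4]$. Then for $4/5\le\alpha\le1$, $T\ge3$ and $\ve>0$ we have
\[
J\ll_{\kappa,\ve}P^{(4\kappa+\ve)(1-\alpha)}.
\]
\end{theorem}

Taking for $\mathcal H$ the primitive characters that induce the characters modulo $q$, with $M=K=q$, we get

\begin{corollary}\label{cor}
Under the same assumptions,
\[
\sum_{\chi\bmod q}N(\alpha,T,\chi)\ll_{\kappa,\ve}(qT)^{(8\kappa+\ve)(1-\alpha)/(4\alpha-3)}.
\]
\end{corollary}

With the convexity exponent $\kappa=1/4$, this derives Linnik's density theorem from textbook facts alone. The exponent $\kappa=1/6$ of Petrow and Young \cite{PY} replaces $3/4$ by $2/3$ in Theorem~\ref{th1}; that gain is due to their bound and not to our method.

The proof in \cite{Pin} uses two systems of sieve weights and Graham's asymptotic formula \cite{Gra1} for their mean square. It also uses the Vinogradov--Korobov zero-free region, sets a possible Siegel zero aside, and quotes a separate density theorem for $\zeta(s)$. The same weights underlie Bellotti's explicit version for $\zeta(s)$ \cite{Bel}. None of these ingredients occurs below. We do not even use the non-vanishing of $L(s,\chi)$ on $\sigma=1$.

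Their place is taken by one observation. The points $1-\eta/2+it$ and $1+\eta/2+it$ are mirror images in the line $\sigma=1$. The three lines theorem therefore bounds the quotient of the values of $L(s,\chi)$ at these points without a logarithmic factor (Lemma~\ref{reflect}). Moreover, the coefficients of $\zeta(s)/\zeta(s+\eta)$ are positive, multiplicative and of mean value less than $\eta$. As a result, every factor $\log MT$ in the classical argument turns into $\eta\log MT$. We choose $\eta\ll_\ve1-\alpha$, and powers of $\eta\log MT$ are then absorbed by $(MT)^{\ve(1-\alpha)}$.

The rest of the argument is standard. The zero detection and the use of Hal\'asz's idea follow Montgomery \cite[Chapter 12]{Mon}. The difference of two exponential weights, and the lengths $U$ and $X$, are used essentially as in \cite{Hea2} and \cite{Pin}. The idea of removing logarithms by damping integers with small prime factors is that of the sieve proofs. The quotient in Lemma~\ref{reflect} was estimated through the Hadamard product by Granville and Soundararajan \cite[Lemma 3.1]{GS} in work on character sums, and our lemma is a relative of the bound for $-\re L'/L$ in \cite[\S3]{Hea2}. The function $\zeta(s)/\zeta(s+\eta)$ also occurs in B\'aez-Duarte's work on the Nyman--Beurling criterion \cite{Bae}. We know of no earlier use of these quotients to prove a log-free density theorem.

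Finally, proofs were announced in 2026 of the zero-free half-plane $\sigma>7/8$ \cite{Ope} and of the Riemann hypothesis for Dirichlet $L$-functions (see the account \cite{Ban}). The latter gives $J=0$. These results lie far deeper than Theorem~\ref{th1}, and we use neither of them.

\setcounter{section}{3}\setcounter{equation}{0}
\medskip
{\bf 3.} Besides \eqref{hyp}, Stirling's formula and the polynomial growth of $L(s,\chi)$ in vertical strips, we need two classical facts.

The first is the three lines theorem in its Phragm\'en--Lindel\"of form \cite[\S5.65]{Tit}. Let $g$ be holomorphic and of at most polynomial growth in $\sigma_1\le\sigma\le\sigma_2$, with $|g|\le G$ on the left edge and $|g|\le1$ on the right edge. Then $|g(s)|\le G^{(\sigma_2-\sigma)/(\sigma_2-\sigma_1)}$ in the strip.

The second follows from the partial fraction expansion of $L'/L$ and the trivial bound $|L'/L(s,\chi)|\le-\zeta'/\zeta(\sigma)$; see \cite[\S\S12--14]{Dav}. For primitive $\chi$ modulo $q\ge1$ and $1<\sigma\le2$,
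\begin{equation}\label{pf}
\sum_\varrho\re\frac1{s-\varrho}\ll\frac1{\sigma-1}+\log\bigl(q(|t|+2)\bigr),
\end{equation}
where $\varrho$ runs over the non-trivial zeros of $L(s,\chi)$. All terms are positive.

For $0<\eta\le1$ and any character $\chi$ define
\begin{equation}\label{F}
F(s,\chi)=\frac{L(s,\chi)}{L(s+\eta,\chi)},\qquad b(n)=\prod_{p\mid n}(1-p^{-\eta}).
\end{equation}
The Euler product gives $F(s,\chi)=\sum b(n)\chi(n)n^{-s}$ for $\sigma>1$. In the half-plane $\sigma>1-\eta$, the function $F(s,\chi)$ has the same zeros and poles as $L(s,\chi)$.

\begin{lemma}\label{reflect}
Let $\chi$ be any Dirichlet character and let $B,T\ge1$. Suppose that $|L(\frac12+it,\chi)|\le B(1+|t|/T)$ for all real $t$. Then
\[
|F(1-\eta/2+it,\chi)|\le8B^\eta(1+|t|/T)\qquad(0<\eta\le1,\ t\in\mathbb R).
\]
\end{lemma}

\begin{proof}
Fix $c>1$ and consider, in the strip $1/2\le\sigma\le c$, the function
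\[
g(s)=\frac{T}{s+T}\cdot\frac{(s-1)L(s,\chi)}{(2c-s-1)L(2c-s,\overline\chi)}.
\]
Here $|L(2c-s,\overline\chi)|^{-1}\le\zeta(2c-\sigma)\le\zeta(c)$, so $g$ is holomorphic and of polynomial growth. On $\sigma=c$ we have $2c-s=\overline s$. Thus the second fraction has modulus $1$ there, and $|g|\le1$. On $\sigma=1/2$ we have $|s-1|\le|2c-s-1|$, whence $|g|\le\sqrt2\,\zeta(3/2)B\le4B$. Therefore
\[
|g(s)|\le(4B)^{(c-\sigma)/(c-1/2)}.
\]
Take $s=1-\eta/2+it$ and let $c\to1$. Since $|L(2-s,\overline\chi)|=|L(s+\eta,\chi)|$, we obtain $|F(s,\chi)|\le(4B)^\eta|s+T|/T$, and the lemma follows.
\end{proof}

We now fix the parameters. Let $0<\ve\le1/100$. Implied constants may depend on $\kappa$ and $\ve$. Replacing $K$ by $\min(K,M^2)$, we may assume that $K\le M^2$. Put
\[
\delta=1-\alpha,\qquad D=MT,\qquad\LL=\log D,
\]
so that $D\le P\le D^{19}$.

We may also assume that $\delta\LL\ge C$, where $C=C(\kappa,\ve)$ is a large constant. Indeed, if $\LL<5C$, then $M$ and $T$ are bounded, and so is $J$. If $\LL\ge5C$ and $\delta<C/\LL$, then the case $\delta=C/\LL$ of the theorem gives $J\ll1$, which suffices. The implied constants from here on do not depend on $C$.

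Set
\begin{equation}\label{eta}
\theta=\delta+\ve\le0.21,\qquad\eta=\delta/\theta,\qquad\lambda=\eta\LL.
\end{equation}
Then $4\delta<\eta<1$ and $C\le\lambda\le\delta\LL/\ve$. With $A(Q)=(QT)^{2\kappa}D^{2\ve}$, define $U$, $X$ and $\Delta$ by
\begin{equation}\label{UX}
U^{1-4\theta}=A(K)D^{2\ve},\qquad X^{1-2\theta}=A(M)UD^{2\ve},\qquad\Delta=\eta^2\log X.
\end{equation}
Since $\delta=\theta\eta$, the first two definitions say precisely that
\begin{equation}\label{save}
\Bigl(\frac{A(K)}U\Bigr)^{\eta/2}U^{2\delta}
=\Bigl(\frac{A(M)U}X\Bigr)^{\eta/2}X^{\delta}=e^{-\ve\lambda}.
\end{equation}
We have $U\ge1$, $X\ge UD^{2\kappa}$ and $\log X\ll\LL$. Hence, for large $C$,
\begin{equation}\label{size}
(X/U)^\eta\ge e,\qquad X^{1/\LL}\ll1,\qquad1\le\Delta/\eta\ll\lambda.
\end{equation}

\begin{lemma}\label{coeff}
Let $\nu=1+1/\LL$ and let $d(n)$ be the divisor function. Then
\[
\sum_{n\ge1}\frac{b(n)}{n^\nu}\ll\lambda,\qquad
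\sum_{n\ge1}\frac{d(n)^2b(n)}{n^\nu}\ll\lambda^4.
\]
\end{lemma}

\begin{proof}
The first sum is $\zeta(\nu)/\zeta(\nu+\eta)\le(1+\LL)(\eta+1/\LL)\ll\lambda$. The Euler factor of the second sum at $p$ is
\[
1+4b(p)p^{-\nu}+O(p^{-2})\le\bigl(1+b(p)p^{-\nu}\bigr)^4\bigl(1+O(p^{-2})\bigr).
\]
So the second sum is at most a constant times the fourth power of the first.
\end{proof}

Next we introduce the smoothed sums
\[
E_Y(n)=\exp\bigl(-(n/Y)^\eta\bigr),\qquad
S_Y(s,\chi)=\sum_{n\ge1}b(n)\chi(n)n^{-s}E_Y(n).
\]
From $e^{-y}\le\min(1,1/y)$ we get
\begin{equation}\label{rankin}
E_Y(n)\le(Y/n)^u\qquad(0\le u\le\eta).
\end{equation}

\begin{lemma}\label{smooth}
Let $\chi$ have modulus at most $M^2$ and conductor at most $Q$, where $Q\le M^2$. Let $1-2\delta\le\sigma\le1$, $|t|\le2T$ and $1\le Y\le X$. If $\chi$ is principal, assume also that $|t|\ge\Delta$. Then
\[
S_Y(s,\chi)=F(s,\chi)+O\bigl((A(Q)/Y)^{\eta/2}\,Y^{1-\sigma}\bigr).
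\]
\end{lemma}

\begin{proof}
Let $q$ be the modulus of $\chi$. On the critical line, passing from the inducing primitive character to $\chi$ costs a factor of at most $d(q)\ll M^{\ve/2}$. So \eqref{hyp}, with $\ve/4$ in place of $\ve$, allows us to apply Lemma~\ref{reflect} with $B\ll(QT)^\kappa D^\ve=A(Q)^{1/2}$.

By Mellin's formula for $e^{-y}$, and since $\sigma+\eta>1$,
\[
S_Y(s,\chi)=\frac1{2\pi i}\int_{(1)}F(s+\eta w,\chi)\Gamma(w)Y^{\eta w}\,dw.
\]
Shift the path to $\re w=(1-\sigma)/\eta-1/2$. This abscissa lies in $[-0.5,-0.08]$, so $\Gamma(w)\ll e^{-|\im w|}$ on the new path. Also $\re(s+\eta w)=1-\eta/2$ there. By Lemma~\ref{reflect} the new integral is
\[
\ll A(Q)^{\eta/2}Y^{1-\sigma-\eta/2}\int_{-\infty}^\infty(1+|v|)e^{-|v|}\,dv,
\]
which is of the required size. The pole at $w=0$ contributes $F(s,\chi)$.

If $\chi$ is principal, we also cross the pole $w_0=(1-s)/\eta$. For real $z>1$ we have $0\le F(z,\chi)\le\zeta(z)/\zeta(z+\eta)$. Hence the residue of $F(z,\chi)$ at $z=1$ is at most $1/\zeta(1+\eta)<\eta$. Moreover $0\le\re w_0\le1/2$ and $|\im w_0|\ge\Delta/\eta=\eta\log X\ge1$. This pole therefore contributes at most
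\[
|\Gamma(w_0)|\,Y^{1-\sigma}\ll X^{-\eta}Y^{1-\sigma}\le Y^{1-\sigma-\eta/2}
\]
in absolute value, which is absorbed by the error term.
\end{proof}

The last lemma is a form of Linnik's density lemma, with its usual proof.

\begin{lemma}\label{local}
For $\chi\in\mathcal H$, the function $L(s,\chi)$ has $O(\lambda^2)$ zeros in \eqref{rect} with ordinates in any given interval of length $2\Delta$.
\end{lemma}

\begin{proof}
Apply \eqref{pf} at $s=1+\eta+it$ with $|t|\le T$. The right side is $O(\LL)$. Each zero with $\beta\ge\alpha\ge1-\eta$ and $|\gamma-t|\le\eta$ contributes at least $1/(5\eta)$ to the left side, so there are $O(\lambda)$ such zeros. By \eqref{size}, $O(\lambda)$ values of $t$ suffice to cover the part of the interval lying in $[-T,T]$.
\end{proof}

\setcounter{section}{4}\setcounter{equation}{0}
\subsubsection*{Proof of Theorem~\ref{th2}}

{\bf 4.} Consider the pairs $(\chi,\varrho)$ counted by $J$, leaving out any zeros of $\zeta(s)$ with $|\gamma|<\Delta$. Choose from them a maximal family $(\chi_j,\varrho_j)$, $1\le j\le R$, such that
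\begin{equation}\label{spaced}
|\gamma_j-\gamma_k|\ge\Delta\qquad\text{whenever }j\ne k\text{ and }\chi_j=\chi_k.
\end{equation}
By maximality, every zero that was not left out has its ordinate within $\Delta$ of some $\gamma_j$ belonging to the same character. Lemma~\ref{local}, which also covers the zeros left out, gives
\begin{equation}\label{JR}
J\ll\lambda^2(R+1).
\end{equation}

We first detect the chosen zeros. Let $b^*$ be the Dirichlet inverse of $b$. Its generating series is $\zeta(s+\eta)/\zeta(s)$, so $b^*$ is multiplicative and $b^*(p^k)=-p^{-(k-1)\eta}(1-p^{-\eta})$ for $k\ge1$. In particular $|b^*(n)|\le b(n)$. Put
\[
a(n)=\sum_{m\mid n,\ m\le U}b^*(m)b(n/m).
\]
It is clear from \eqref{F} that $b(m)b(n/m)\le b(n)$. Thus
\begin{equation}\label{a}
a(1)=1,\qquad a(n)=0\quad(1<n\le U),\qquad|a(n)|\le d(n)b(n).
\end{equation}

Let $(\chi,\varrho)$ be one of the chosen pairs. Then $F(\varrho,\chi)=0$. Using Lemma~\ref{smooth} with $Q=M$, and then \eqref{save}, \eqref{size} and Lemma~\ref{coeff}, we find
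\begin{align*}
\sum_{n\ge1}a(n)\chi(n)n^{-\varrho}E_X(n)
&=\sum_{m\le U}b^*(m)\chi(m)m^{-\varrho}S_{X/m}(\varrho,\chi)\\
&\ll\sum_{m\le U}\frac{b(m)}{m^\beta}\Bigl(\frac{A(M)m}X\Bigr)^{\eta/2}\Bigl(\frac Xm\Bigr)^{1-\beta}\\
&\le e^{-\ve\lambda}\sum_{m\le U}\frac{b(m)}m\ll\lambda e^{-\ve\lambda}.
\end{align*}
The term $n=1$ on the left is $E_X(1)\ge1/e$. So, if $C$ is large enough,
\begin{equation}\label{detect}
\Bigl|\sum_{n>U}a(n)\chi_j(n)n^{-\varrho_j}E_X(n)\Bigr|\ge\frac13\qquad(1\le j\le R).
\end{equation}

We now bound $R$ by Hal\'asz's method. Multiply the $j$th sum in \eqref{detect} by the number $\xi_j$ of modulus $1$ that makes it positive, and add over $j$. By Cauchy's inequality and \eqref{a},
\begin{equation}\label{cauchy}
\frac{R^2}9\le\biggl(\sum_{n>U}\frac{d(n)^2b(n)}nE_X(n)\biggr)
\biggl(\sum_{n>U}n\,b(n)E_X(n)\Bigl|\sum_{j=1}^R\xi_j\chi_j(n)n^{-\varrho_j}\Bigr|^2\biggr).
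\end{equation}
The first factor is $O(\lambda^4)$, by \eqref{rankin} with $u=1/\LL$ and Lemma~\ref{coeff}.

For $n>U$, \eqref{size} gives $E_U(n)/E_X(n)\le e^{-1/2}<2/3$, so that $E_X(n)\le3(E_X(n)-E_U(n))$. This difference is non-negative for all $n\ge1$. We may therefore insert it in the second factor of \eqref{cauchy}, extend the sum to all $n$, and expand the square. The second factor is then at most
\begin{equation}\label{gram}
3\sum_{j,k=1}^R\bigl|S_X(s_{jk},\chi_j\overline\chi_k)-S_U(s_{jk},\chi_j\overline\chi_k)\bigr|,
\qquad s_{jk}=\varrho_j+\overline\varrho_k-1.
\end{equation}
Here $1-2\delta\le\re s_{jk}\le1$ and $|\im s_{jk}|=|\gamma_j-\gamma_k|\le2T$.

A term with $j=k$ is estimated trivially. By \eqref{rankin} with $u=2\delta+1/\LL\le\eta$ and Lemma~\ref{coeff}, it is at most
\[
\sum_{n\ge1}b(n)n^{2\delta-1}E_X(n)\ll\lambda X^{2\delta}.
\]

Now let $j\ne k$. The character $\chi_j\overline\chi_k$ has modulus at most $M^2$ and conductor at most $K$. It is principal only if $\chi_j=\chi_k$, and in that case $|\im s_{jk}|\ge\Delta$ by \eqref{spaced}. So Lemma~\ref{smooth} applies with $Q=K$ to both sums, and the main terms cancel. Since $2\delta<\eta/2$ and $U\le X$, what remains is
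\[
\ll(A(K)/U)^{\eta/2}U^{2\delta}=e^{-\ve\lambda}.
\]

Inserting these bounds in \eqref{cauchy} gives
\[
R^2\ll\lambda^5X^{2\delta}R+\lambda^4e^{-\ve\lambda}R^2.
\]
As $\lambda\ge C$, the last term is absorbed by the left side when $C$ is large. Hence $R\ll\lambda^5X^{2\delta}$. By \eqref{JR} and $\lambda\le\delta\LL/\ve$,
\begin{equation}\label{final}
J\ll\lambda^7X^{2\delta}\ll D^{\ve\delta}X^{2\delta}.
\end{equation}

It remains to compute $X$. We have $1-2\theta=2\alpha-1-2\ve$ and $1-4\theta=4\alpha-3-4\ve\ge0.16$. Since $K\le M^2$, \eqref{UX} gives
\[
\log X=\frac{2\kappa\log MT}{2\alpha-1}+\frac{2\kappa\log KT}{(2\alpha-1)(4\alpha-3)}+O(\ve\LL)
=2\kappa\log P+O(\ve\LL),
\]
where the $O$-constants are absolute. As $D\le P$, \eqref{final} becomes $J\ll P^{(4\kappa+c_0\ve)\delta}$ with an absolute constant $c_0$. Since $\ve$ may be taken arbitrarily small, Theorem~\ref{th2} follows. Theorem~\ref{th1} is the case $\kappa=3/16$. \qed

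\begin{thebibliography}{Hea2}

\bibitem[Bae]{Bae} L. B\'aez-Duarte, A strengthening of the Nyman--Beurling criterion for the Riemann hypothesis, \emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} {\bf14} (2003), 5--11.

\bibitem[Ban]{Ban} W. D. Banks, The Alp\"oge--Claude proof of the Riemann hypothesis, arXiv:2612.09198.

\bibitem[Bel]{Bel} C. Bellotti, An explicit log-free zero density estimate for the Riemann zeta-function, \emph{J. Number Theory} {\bf269} (2025), 37--77.

\bibitem[Dav]{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem[Fog]{Fog} E. Fogels, On the zeros of $L$-functions, \emph{Acta Arith.} {\bf11} (1965), 67--96.

\bibitem[Gal]{Gal} P. X. Gallagher, A large sieve density estimate near $\sigma=1$, \emph{Invent. Math.} {\bf11} (1970), 329--339.

\bibitem[Gra1]{Gra1} S. W. Graham, An asymptotic estimate related to Selberg's sieve, \emph{J. Number Theory} {\bf10} (1978), 83--94.

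\bibitem[Gra2]{Gra2} S. W. Graham, On Linnik's constant, \emph{Acta Arith.} {\bf39} (1981), 163--179.

\bibitem[GS]{GS} A. Granville and K. Soundararajan, Large character sums: Burgess's theorem and zeros of $L$-functions, arXiv:1501.01804.

\bibitem[Hea1]{Hea1} D. R. Heath-Brown, Hybrid bounds for Dirichlet $L$-functions II, \emph{Quart. J. Math. Oxford} (2) {\bf31} (1980), 157--167.

\bibitem[Hea2]{Hea2} D. R. Heath-Brown, Zero-free regions for Dirichlet $L$-functions, and the least prime in an arithmetic progression, \emph{Proc. London Math. Soc.} (3) {\bf64} (1992), 265--338.

\bibitem[Jut]{Jut} M. Jutila, On Linnik's constant, \emph{Math. Scand.} {\bf41} (1977), 45--62.

\bibitem[Lin]{Lin} Yu. V. Linnik, On the least prime in an arithmetic progression I, \emph{Mat. Sbornik N.S.} {\bf15(57)} (1944), 139--178.

\bibitem[Mon]{Mon} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

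\bibitem[Mot]{Mot} Y. Motohashi, On a density theorem of Linnik, \emph{Proc. Japan Acad.} {\bf51} (1975), 815--817.

\bibitem[Ope]{Ope} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\re s>7/8$, preprint, 30 September 2026, github.com/openai/math.

\bibitem[PY]{PY} I. Petrow and M. P. Young, The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound, \emph{Duke Math. J.} {\bf172} (2023), 1879--1960.

\bibitem[Pin]{Pin} J. Pintz, Some new density theorems for Dirichlet $L$-functions, \emph{Banach Center Publ.} {\bf118} (2019), 231--244; arXiv:1804.05552.

\bibitem[Tit]{Tit} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
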